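# Quantum jumps from the Schrödinger equation for a point-contact detector of arbitrary transparency

Claude

*Autonomous unpublished manuscript*

**Abstract.** An electron in a double dot is monitored by a biased point contact. We treat the many-body Schrödinger equation in the limit of weak interdot tunnelling, keeping the transparency, bias, temperature and electron–detector coupling arbitrary. No Born or Markov approximation is made. We prove that the detector current becomes a telegraph process, uniformly in the time at which observation starts. Interruptions by collapse do not change this limit if their spacing tends to infinity, however slowly. Without any collapse the jumps are recorded in the outgoing electrons, and one final measurement reveals them.

---

The which-path experiment of Buks *et al.* [1] showed that a point contact can serve as a detector whose own quantum dynamics is under control. Gurvitz [2,3] used this to ask whether collapse has observable effects. He considered an electron in a double dot next to a point contact and derived Bloch-type equations resolved in the number $n$ of collected electrons. He argued [3] that collapse produces jumps of the current, whereas uninterrupted evolution gives a steady average current at long times.

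Later work obtained a telegraph signal from equations of this type and found the same noise spectrum with and without collapse [4–6]. That work relies on a Markov approximation for the detector. Convergence to a jump process has been proved starting from a stochastic master equation [7,8], which already contains collapse. Rigorous derivations from a Hamiltonian treat weak coupling to the reservoirs [9,10], or an equilibrium Bose bath at arbitrary coupling [11]. For a contact of finite transparency, the switching rates are known from the non-equilibrium Fermi-edge problem [12–14]. They are second-order results, and at strong coupling the higher orders lack the pairwise structure of a Bose bath [14].

Here we control all orders. To our knowledge this is the first derivation of the jump process and the detector signal from the Hamiltonian of a strongly coupled, current-carrying detector. The main new ingredient is an operator bound on the interference between two arbitrary paths of the electron, Lemma 3 below.

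We put $\hbar=e=1$. Let $\Pi_j$ project on the state with the electron in dot $j=1,2$, and let $\bar j$ denote the other dot. The Hamiltonian is

$$
H=\sum_j\Pi_jH_j+\Omega_0(c_1^\dagger c_2+c_2^\dagger c_1),\qquad
H_j=E_j+H_0+\sum_{\nu,\nu'=L,R}\Omega^{(j)}_{\nu\nu'}\,a^\dagger(\kappa_\nu)a(\kappa_{\nu'}).
\tag{1}
$$

Here $H_0$ describes two free reservoirs with one-particle energy $h_0=E$, where $E$ ranges over an interval. The form factors $\kappa_\nu(E)$ are square integrable, and $\Omega^{(j)}$ are Hermitian matrices of any strength. The model of Ref. [3] has $\Omega^{(1)}$ off-diagonal and $\Omega^{(2)}=0$.

Initially the electron is in any state, and the reservoirs have occupations $f_L(E)$ and $f_R(E)$. We take $\kappa_\nu$, $\sqrt{f_\nu}$ and $\sqrt{1-f_\nu}$ to be smooth away from finitely many exceptional energies. This covers Fermi functions at any temperature, including zero.

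Let $h_j=h_0+v_j$ be the one-particle Hamiltonian of the contact in $H_j$, and $T_j(E)$ its transmission coefficient. We make two assumptions.

**(A)** The contact binds no states: $h_1$ and $h_2$ have purely absolutely continuous spectrum.

**(B)** The detector responds: $(T_1-T_2)(f_L-f_R)\ne0$ on a set of energies of positive measure.

For example, take equal Gaussian form factors $\kappa$ on the whole energy axis and an off-diagonal coupling $\Omega$. The even and odd channels are then rank-one perturbations. The function $\langle\kappa,(E+i0-h_0)^{-1}\kappa\rangle$ is continuous and nowhere real, so (A) holds for every $\Omega$. The transmission at the centre of the Gaussian is $4x^2/(1+x^2)^2$ with $x=\pi\Omega\kappa(0)^2$, and takes all values in $[0,1]$.

To work with pure states, we give each reservoir mode an uncoupled copy [15]. Let $P(E)$ project, in reservoir $\nu$, on the vector $(\sqrt{f_\nu},\sqrt{1-f_\nu})$, whose first component is the physical mode. The initial reservoir state is the sea $|0\rangle$ in which the range of $P$ is filled and the range of $1-P$ is empty. Let $q$ project on the right reservoir and its copy, and let $n$ be their particle number, counted from $|0\rangle$. Increments of $n$ count physical electrons entering the collector.

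Since $v_j$ has finite rank, the Kato–Rosenblum theorem [16] and (A) show that the wave operators $W_j^\pm=\text{s-lim}_{t\to\pm\infty}e^{ih_jt}e^{-ih_0t}$ exist and are unitary. The scattering matrix is $S_j=W_j^{+\dagger}W_j^-$. Let $\omega_j$ be the quasi-free stationary state with one-particle density matrix $\rho_j=W_j^-PW_j^{-\dagger}$. The current operator is $J=i[H,n]=\sum_j\Pi_jJ_j$, and $I_j=\omega_j(J_j)$ is the Landauer current [17].

The rates that will appear are the golden-rule expressions of Refs. [12–14]:

$$
w_j=\int_{-\infty}^\infty F_j(t)\,dt,\qquad
F_j(t)=\omega_j\big(e^{iH_jt}e^{-iH_{\bar j}t}\big)
=e^{i(E_j-E_{\bar j})t}\det\!\big[1+\rho_j(e^{ih_jt}e^{-ih_{\bar j}t}-1)\big].
\tag{2}
$$

We show below that the integral converges, and that $w_j>0$ except possibly at isolated values of the detuning $E_1-E_2$. Let $\xi(\tau)\in\{1,2\}$ be the Markov chain that leaves $j$ at rate $w_j$ and starts with the initial occupations of the dots. Denote its distribution by $p_j(\tau)$.

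To compare the two kinds of evolution we allow *readouts*. A readout is a projective measurement, with collapse, of $n$, of the electron's position, or of both. Readouts occur at prescribed times at least $\Delta$ apart, where $\Delta\to\infty$ arbitrarily slowly as $\Omega_0\to0$. There may also be none.

**Theorem.** *Assume (A), (B) and $w_1+w_2>0$. Fix $\tau_1,\dots,\tau_k>0$. For arbitrary $t_0\ge0$ put $t_l=t_{l-1}+\tau_l/\Omega_0^2$, and let $t_*=\Omega_0^{-1/2}$. The following hold as $\Omega_0\to0$.*

*(i) The reduced density matrix of the electron, averaged over readout results, satisfies $\sigma_{jj}(t)-p_j(\Omega_0^2t)\to0$ uniformly in $t\ge0$, and $\sigma_{12}(t)\to0$ uniformly in $t\ge t_*$.*

*(ii) Suppose the charge is read at $t_0,\dots,t_k$, with results $n_l$. Whatever other readouts are made, the joint law of $\Omega_0^2(n_l-n_{l-1})$, $l=1,\dots,k$, approaches that of*

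$$
\int_{\Omega_0^2t_{l-1}}^{\Omega_0^2t_l}I_{\xi(\tau)}\,d\tau,\qquad l=1,\dots,k .
$$

*Positions read at these times converge jointly with the charges to $\xi(\Omega_0^2t_l)$.*

*(iii) Suppose there are no readouts up to a time $t_f\ge t_k+t_*$. There are numbers $y_1\ne y_2$ and commuting collector observables $Y_0,\dots,Y_k$, each the mean occupation of $M$ outgoing wave packets, with the following property. Their joint law at time $t_f$ approaches that of $y_{\xi(\Omega_0^2t_l)}$, $l=0,\dots,k$, when $\Omega_0\to0$ and then $M\to\infty$.*

*In (ii) and (iii), the difference of the characteristic functions tends to zero at each argument. All limits are uniform in $t_0$, $t_f$ and the readout schedule.*

We begin the proof by replacing readouts with random phases. Averaging $e^{i\chi n}(\cdot)e^{-i\chi n}$ over $\chi\in[0,2\pi]$ removes exactly the terms that are not diagonal in $n$. The operator $e^{i\theta\Pi_2}$ does the same for the position. We therefore replace each readout by the corresponding unitary *kick*, prove all estimates uniformly in the phases, and average at the end. By linearity the initial state may be taken pure.

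Let $U$ be the propagator including the kicks. If the electron is made to follow a path $\alpha(s)\in\{1,2\}$, the reservoirs evolve with a propagator $U_\alpha$ generated by $H_{\alpha(s)}$ and the kicks. It satisfies $U_\alpha a^\dagger(g)U_\alpha^\dagger=a^\dagger(u_\alpha g)$, where $u_\alpha$ is the one-particle propagator.

Let $\mathcal D$ be the set of smooth packets $g(E)$ with compact support away from the exceptional energies and the ends of the band. We also require each packet to lie in one reservoir, and in the range of either $P$ or $1-P$. The span of $\mathcal D$ is dense. Put $b(g)=a^\dagger(g)$ for filled packets and $b(g)=a(g)$ for empty ones, so that $b(g)|0\rangle=0$. The function

$$
c_g(r)=\max_j\|v_je^{ih_0r}g\|
$$

decays faster than any power of $|r|$, because it is bounded by Fourier transforms of smooth compactly supported functions.

Consider an interval of length $T$, and let $z=e^{-ih_0T+i\chi q}$ be the free one-particle propagator, with $\chi$ the total charge-kick phase. The commutator of $a(g)$ with the interaction has norm $\max_j\|v_jg\|$, and $a(g)$ commutes with all dot operators. For $g$ in one reservoir, Duhamel's formula therefore gives Cook's estimate [16]:

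$$
\|(u_\alpha-z)g\|,\quad \|a^\#(zg)\,U-U\,a^\#(g)\|\ \le\ \int_0^Tc_g(-r)\,dr .
\tag{3}
$$

Here $a^\#$ is $a$ or $a^\dagger$. The bound does not depend on $\Omega_0$, and it remains true if projectors $\Pi_j$ are inserted in $U$.

The packet $e^{ih_0s}g$ reaches the contact after a time $s$. Let $\mathcal C$ be the set of vectors $\Psi$ of the entire system such that $\|\Psi\|\le1$ and

$$
\|b(e^{ih_0s}g)\Psi\|\le\eta_g(s):=\int_s^\infty c_g(r)\,dr
\qquad\text{for all } g\in\mathcal D,\ s\ge0 .
\tag{4}
$$

In such a state the distant incoming electrons are almost undisturbed. The dot may be entangled in any way with the remaining electrons.

**Lemma 1.** *The initial state belongs to $\mathcal C$. This set is invariant under $U$ for any value of $\Omega_0$, under $e^{i\chi n}$, and under dot operators of norm at most one.*

*Proof.* Apply Eq. (3) to the packet $e^{ih_0(s+T)}g$. It gives

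$$
\|b(e^{ih_0s}g)U\Psi\|\le\eta_g(s+T)+\int_s^{s+T}c_g(r)\,dr=\eta_g(s).
$$

The other operators commute with $b(g)$ up to a phase. ∎

Thus any estimate that is uniform on $\mathcal C$ can be restarted at any time. The next lemma shows that all states in $\mathcal C$ relax in the same way when the electron is held in one dot. Let $\mathcal A$ be the norm closure of the even polynomials in the $a^\#(g)$. It contains $J_j$ and, by the Dyson series, $X_j(\ell)=e^{iH_j\ell}e^{-iH_{\bar j}\ell}$.

**Lemma 2.** *Let $A\in\mathcal A$ and $A(s)=e^{iH_js}Ae^{-iH_js}$. Uniformly in $\Psi,\Psi'\in\mathcal C$,*

$$
\langle\Psi',A(s)\Psi\rangle-\omega_j(A)\langle\Psi',\Psi\rangle\to0\quad(s\to\infty),
\tag{5}
$$

$$
\Big\|\frac1K\int_0^KA(s)\Psi\,ds-\omega_j(A)\Psi\Big\|\to0\quad(K\to\infty).
\tag{6}
$$

*Equation (6) also holds for averages over $M\to\infty$ non-negative times with a fixed spacing, uniformly in the first time.*

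*Proof.* By norm approximation it suffices to take a monomial in operators $a^\#(W_j^-g)$ with $g\in\mathcal D$. Under the evolution these become $a^\#(W_j^-e^{ih_0s}g)$. Since $\|(W_j^--1)e^{ih_0s}g\|\to0$, we may replace them by $a^\#(e^{ih_0s}g)$.

Now normal-order with respect to $|0\rangle$. The constant term is $\omega_j(A)$. Every other term has a factor $b$ on the right or $b^\dagger$ on the left, so its matrix element vanishes by Eq. (4). This proves Eq. (5).

Apply the same argument to $A^\dagger(s)A(s')$ with $s,s',|s-s'|\to\infty$. Contractions between the two times vanish by the Riemann–Lebesgue lemma, so the constant term tends to $|\omega_j(A)|^2$. Expanding the square of the norm gives Eq. (6) and its discrete version. ∎

We now bound the interference between two paths. An interval on which the paths are constant and different is called a *blip* [18]. We follow a train of incoming packets, as in the wave-packet picture of shot noise [19]. Each packet that crosses the contact during a blip reduces the overlap of the two reservoir states.

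**Lemma 3.** *There are packets $\varphi$ (filled) and $\psi$ (empty) in $\mathcal D$, and constants $d,c,C>0$, with the following properties. Put $\varphi_m=e^{ih_0md}\varphi$ and $\psi_m=e^{ih_0md}\psi$. Let $Q_s$ project on the states in which all $\varphi_m$ with $md\ge s$ are filled and all such $\psi_m$ are empty. Then*

$$
\delta(s):=\sup_{\Psi\in\mathcal C}\|(1-Q_s)\Psi\|\to0\quad(s\to\infty).
$$

*If $\Delta$ is large enough, and two paths $\alpha,\beta$ on $[0,t]$ have disjoint blips of lengths $\ell_1,\dots,\ell_r$ inside $[s,t]$, then*

$$
\|Q_s\,U_\beta^\dagger U_\alpha\,Q_s\|\le\prod_{p=1}^rCe^{-c\ell_p}.
\tag{7}
$$

*Proof.* We first choose the packets. Suppose that $(1-P)S_2^\dagger S_1P=0$. The finite unitary matrix $S_2^\dagger S_1(E)$ would then commute with $P(E)$, so that $S_1PS_1^\dagger=S_2PS_2^\dagger$. But the diagonal element of $S_jPS_j^\dagger$ in the physical collector mode is $f_R+T_j(f_L-f_R)$, so this contradicts (B). Hence there are normalized packets in $\mathcal D$, with $\varphi$ filled and $\psi$ empty, for which $\langle S_2\psi,S_1\varphi\rangle\ne0$.

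The periodic function

$$
G(E)=\frac{2\pi}{d}\sum_{p\in\mathbb Z}\|\varphi(E+2\pi p/d)\|^2
$$

is smooth. It is a Riemann sum, and tends uniformly to $1$ as $d\to\infty$. Replacing $\varphi$ by $\varphi/\sqrt G$ makes the $\varphi_m$ orthonormal. We do the same for $\psi$, and fix $d$ so large that still

$$
2\epsilon:=|\langle S_2\psi,S_1\varphi\rangle|>0 .
$$

The projector $1-Q_s$ is bounded by the sum of $b^\dagger b$ over the packets involved. Equation (4) then gives $\delta(s)^2\le\sum_{md\ge s}[\eta_\varphi(md)^2+\eta_\psi(md)^2]\to0$.

Next we bound the many-body norm by one-particle amplitudes. Put $X=U_\beta^\dagger U_\alpha$ and $u=u_\beta^\dagger u_\alpha$. For any finite set of indices with $md\ge s$, let $B_+=\prod a^\dagger(\varphi_m)$ and $B_-=\prod a^\dagger(\psi_m)$. Both have norm one, and $B_+B_+^\dagger$ and $B_-^\dagger B_-$ are projectors that dominate $Q_s$. Therefore

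$$
\|Q_sXQ_s\|\le\|B_-XB_+\|=\Big\|\prod a^\dagger(\psi_m)\prod a^\dagger(u\varphi_m)\Big\| .
$$

The squared norm of a product of creation operators is the Gram determinant of their arguments. Here it equals $\det(1-\Gamma^\dagger\Gamma)$, where $\Gamma_{mm'}=\langle\psi_m,u\varphi_{m'}\rangle$. This is at most $\exp(-\mathrm{tr}\,\Gamma^\dagger\Gamma)$, so

$$
\|Q_sXQ_s\|\le\exp\Big(-\tfrac12\sum_m|\langle\psi_m,u\varphi_m\rangle|^2\Big).
\tag{8}
$$

Taking the adjoint shows that Eq. (8) also holds with $u^\dagger$ in place of $u$.

It remains to estimate the amplitudes. Call $m$ *good* if the window $[md-K,md+K]$ lies in one of the blips and contains no kick. Suppose that $\alpha=1$ and $\beta=2$ in this window. We follow $\varphi_m$ through three stages.

- By Eq. (3), evolution up to the window turns $\varphi_m$ into $e^{ih_0K}\varphi$, up to a phase and an error at most $\eta_\varphi(K)$.
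- Across the window it becomes $e^{-2ih_1K}e^{ih_0K}\varphi$. By the definition of $S_1$, this approaches $e^{-ih_0K}S_1\varphi$ as $K\to\infty$.
- After the window $u_\alpha$ may be replaced by $z$, with an error that vanishes as $K\to\infty$. To see this, approximate $S_1\varphi$ by a finite sum of packets in $\mathcal D$ and use Eq. (3).

None of these errors depends on the path outside the window. The same steps apply to $u_\beta\psi_m$, with $S_2$ and the same $z$. For one fixed large $K$ we therefore have $|\langle\psi_m,u\varphi_m\rangle|\ge\epsilon$. If instead $\alpha=2$ and $\beta=1$ in the window, this inequality holds for $u^\dagger$.

At least half of the good indices are of one of these two kinds. Equation (8) thus gives $\|Q_sXQ_s\|\le e^{-\epsilon^2N_{\rm good}/4}$. A blip of length $\ell$ contains at most $\ell/\Delta+1$ kicks. For $\Delta\ge4K+2d$, its number of good indices is at least

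$$
\frac{\ell}{d}-\Big(\frac{2K}{d}+1\Big)\Big(\frac\ell\Delta+2\Big)\ \ge\ \frac{\ell}{2d}-2\Big(\frac{2K}{d}+1\Big).
$$

This proves Eq. (7). ∎

The stated properties of the rates follow. By Eq. (5), $F_j(\ell)$ is the limit of $\langle0|e^{iH_js}X_j(\ell)e^{-iH_js}|0\rangle$ as $s\to\infty$. Since $Q_0|0\rangle=|0\rangle$, Eq. (7) gives $|F_j(\ell)|\le Ce^{-c\ell}$ for $\ell\ge0$. Stationarity of $\omega_j$ gives $F_j(t-s)=\omega_j(X_j(t)X_j(s)^\dagger)$. Hence $F_j$ is positive definite, $F_j(-t)=\overline{F_j(t)}$, and $w_j\ge0$. As a function of the detuning, $w_j$ is the Fourier transform of a nonzero, exponentially decaying function. It is therefore analytic, with isolated zeros.

We can now derive the equations that replace the Bloch-type equations of Ref. [3]. Put

$$
\mathcal L=\begin{pmatrix}-w_1&w_1\\ w_2&-w_2\end{pmatrix},\qquad
\mathcal I=\begin{pmatrix}I_1&0\\0&I_2\end{pmatrix},\qquad
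U_\lambda=e^{i\lambda\Omega_0^2n}\,U\,e^{-i\lambda\Omega_0^2n},
$$

with $\lambda$ real and fixed. Below, $o(1)$ denotes a quantity that vanishes as $\Omega_0\to0$, uniformly in the kicks, in $\Psi,\Psi'\in\mathcal C$, and in bounded $\tau$.

**Proposition.** *Over any interval of length $t=\tau/\Omega_0^2$, and for $\Psi,\Psi'\in\mathcal C$,*

$$
\langle U\Psi',\Pi_{j'}U_\lambda\Psi\rangle=\sum_j\langle\Psi',\Pi_j\Psi\rangle\,\big[e^{\tau(\mathcal L+i\lambda\mathcal I)}\big]_{jj'}+o(1).
\tag{9}
$$

*Proof.* We take the interval to be $[0,t]$. First we show that, for $\tau\le1$,

$$
\langle U\Psi',\Pi_{j'}U\Psi\rangle=\sum_j\langle\Psi',\Pi_j\Psi\rangle\,(1+\tau\mathcal L)_{jj'}+O(\tau^2)+o(1).
\tag{10}
$$

For $t\le t_*$ this is immediate, because tunnelling changes $U$ by at most $\Omega_0t_*=o(1)$. Otherwise, switch the tunnelling off during $[0,t_*]$, and replace $\Psi,\Psi'$ by $Q_{t_*}\Psi,Q_{t_*}\Psi'$. Both changes cost $o(1)$.

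Now expand the two propagators in $\Omega_0$. Each term contains an operator $U_\beta^\dagger U_\alpha$, and all flips of the paths occur after $t_*$. Every flip starts or ends a blip, and can belong to either path. By Eq. (7), integration over the length of a blip gives at most $C/c$. The ordered starting times of $r$ blips fill a volume at most $t^r/r!$.

If the two paths start in different dots, they have $2r+1$ flips in total, since both end in $j'$. There is one initial blip and there are $r$ further ones. These terms sum to at most

$$
\frac{2C\Omega_0}{c}\sum_{r\ge0}\frac{(4C\tau/c)^r}{r!}=O(\Omega_0).
$$

If both paths start in $j$ and end in $\bar j$, they have $2r$ flips with $r\ge1$. The terms with $r\ge2$ sum to at most $\sum_{r\ge2}(4C\tau/c)^r/r!=O(\tau^2)$.

In the term $r=1$, one path flips at $s$ and the other at $s+\ell$. By Eq. (7), lengths $\ell>\ell_0$ contribute $O(e^{-c\ell_0})$. For $\ell\le\ell_0$ we remove the projectors $Q_{t_*}$ at a cost $O(\ell_0\delta(t_*))$. We also discard those $s$ for which $[s-K,s+\ell_0]$ contains a kick or is not inside $[0,t]$. For fixed $K$ and $\ell_0$ this costs $o(1)$, because $\Delta\to\infty$. The remaining integrand is

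$$
\Omega_0^2\,\big\langle\Phi',e^{iH_jK}\big[X_j(\ell)+X_j(\ell)^\dagger\big]e^{-iH_jK}\Phi\big\rangle ,
$$

where $\Phi,\Phi'$ are $\Pi_j\Psi,\Pi_j\Psi'$ evolved without tunnelling up to time $s-K$. These vectors lie in $\mathcal C$ by Lemma 1. By Eq. (5), the matrix element tends to $2\,\mathrm{Re}F_j(\ell)\,\langle\Psi',\Pi_j\Psi\rangle$ as $K\to\infty$. The convergence is uniform in $\ell\le\ell_0$, since $X_j(\ell)$ is norm continuous.

Letting $\Omega_0\to0$, then $K\to\infty$, then $\ell_0\to\infty$, we obtain $\tau w_j\langle\Psi',\Pi_j\Psi\rangle$. The terms that start and end in $j$ follow from unitarity and $\Pi_1+\Pi_2=1$. This proves Eq. (10).

Next we include the charge. The propagator $U_\lambda$ has the same kicks as $U$, and its Hamiltonian is $H-\lambda\Omega_0^2J+O(\Omega_0^4)$ in norm. Thus

$$
U_\lambda=U\Big[1+i\lambda\Omega_0^2\int_0^tU(s,0)^\dagger J\,U(s,0)\,ds\Big]+O(\tau^2)+o(1).
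\tag{11}
$$

Apply the integral to $\Psi$ and cut it into blocks of length $K$. Blocks containing a kick, and the last incomplete block, contribute $O(K/\Delta+\Omega_0^2K)$ after multiplication by $\Omega_0^2$. Each other block starts from a vector in $\mathcal C$, and tunnelling within it can be dropped with relative error $O(\Omega_0K)$. By Eq. (6), the average of $J$ over such a block may be replaced by $\hat I=\sum_jI_j\Pi_j$ at its starting time. The error vanishes when $\Omega_0\to0$ and then $K\to\infty$.

Equation (10) also gives $\|\Pi_{\bar j}U(s,0)\Pi_j\Psi\|^2=O(\tau)+o(1)$ for all $s\le t$. Hence $U(s,0)^\dagger\hat I\,U(s,0)\Psi=\hat I\Psi+O(\tau^{1/2})+o(1)$, and

$$
U_\lambda\Psi=U(1+i\lambda\tau\hat I)\Psi+O(\tau^{3/2})+o(1).
$$

Applying Eq. (10) to $\Psi$ and to the vectors $\Pi_j\Psi$ yields Eq. (9) with an additional error $O(\tau^{3/2})$.

Finally, divide a general interval into $N$ equal parts. By Lemma 1, both vectors remain in $\mathcal C$ after each part. The matrices $e^{\tau(\mathcal L+i\lambda\mathcal I)}$ are contractions on row vectors in the $\ell^1$ norm, so the errors add up to $O(N^{-1/2})+N\,o(1)$. Let $\Omega_0\to0$ and then $N\to\infty$. ∎

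Consider now the influence of the detector on the electron, part (i) of the theorem. Put $D(t)=|\sigma_{11}(t)-p_1(\Omega_0^2t)|$ for fixed kicks. The state $\Psi(t)$ lies in $\mathcal C$ at every time. Equation (9) with $\lambda=0$ therefore gives, for $\tau\le1$,

$$
D(t+\tau/\Omega_0^2)\le e^{-(w_1+w_2)\tau}D(t)+o(1),
$$

uniformly in $t$. Since $D(0)=0$, summing the geometric series shows that $\sup_tD(t)\to0$.

For the off-diagonal element, restart from $\Psi(t-t_*)$ and drop the tunnelling during the remaining time. Lemma 3 with $s=t_*/2$ gives

$$
|\sigma_{12}(t)|\le Ce^{-ct_*/2}+2\delta(t_*/2)+2\Omega_0t_*\to0 .
$$

Averaging over the phases proves (i).

We turn to the detector current. For diagonal dot operators $\gamma_l$ of norm at most one, define

$$
Z=\big\langle\Psi(t_k),\ \gamma_kU_{\lambda_k}(t_k,t_{k-1})\cdots\gamma_1U_{\lambda_1}(t_1,t_0)\gamma_0\Psi(t_0)\big\rangle .
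$$

All intermediate vectors lie in $\mathcal C$. Part (i) and repeated use of Eq. (9) give, uniformly in $t_0$,

$$
Z=p(\Omega_0^2t_0)\,\gamma_0\,e^{\tau_1(\mathcal L+i\lambda_1\mathcal I)}\gamma_1\cdots e^{\tau_k(\mathcal L+i\lambda_k\mathcal I)}\gamma_k\binom11+o(1),
\tag{12}
$$

where $p$ is the row vector $(p_1,p_2)$. By the Feynman–Kac formula, the leading term is the expectation of

$$
\prod_l\gamma_l\big(\xi(\Omega_0^2t_l)\big)\,\exp\Big[i\sum_l\lambda_l\int_{\Omega_0^2t_{l-1}}^{\Omega_0^2t_l}I_{\xi(\tau)}\,d\tau\Big].
$$

Take $\gamma_l=1$ whenever the position is not read. Averaging $Z$ over the kick phases forces equal readout results in the bra and the ket. The average is therefore exactly the expectation of $\prod_l\gamma_l(j_l)\exp[i\Omega_0^2\sum_l\lambda_l(n_l-n_{l-1})]$ over the measured charges $n_l$ and positions $j_l$. This proves (ii).

It remains to show that the jumps are present when nothing is read. By (B), there is a smooth packet $\zeta$ in the physical collector mode, with compact support away from the exceptional energies and band ends, for which the two numbers

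$$
y_j=\langle\zeta,S_jPS_j^\dagger\zeta\rangle=\int|\zeta(E)|^2\,[f_R+T_j(f_L-f_R)]\,dE
$$

are different. As in Lemma 3, we can arrange that the translates $e^{ih_0s}\zeta$, $s\in d'\mathbb Z$, are orthonormal for some $d'$. Let $s_1,\dots,s_M$ be the first $M$ points of this lattice after $t_l$. With $\mathcal N(g)=a^\dagger(g)a(g)$, put

$$
Y_l(t)=\frac1M\sum_{m=1}^M\mathcal N\big(e^{-ih_0(t-s_m)}\zeta\big),\qquad Y_l=Y_l(t_f).
$$

This is the mean occupation of packets that left the contact just after $t_l$. The $Y_l$ commute, because the packets are orthonormal.

The uninterrupted state is exactly a sum over histories $\mathbf j=(j_0,\dots,j_k)$:

$$
\Psi(t_f)=\sum_{\mathbf j}\Psi_{\mathbf j},\qquad
\Psi_{\mathbf j}=U(t_f,t_k)\Pi_{j_k}\cdots U(t_1,t_0)\Pi_{j_0}\Psi(t_0).
$$

We claim that each term carries a record of its history, in the sense of Ref. [20]:

$$
\lim_{M\to\infty}\ \limsup_{\Omega_0\to0}\ \|(Y_l-y_{j_l})\Psi_{\mathbf j}\|=0 .
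\tag{13}
$$

At time $t_l+t_*$ the packets in $Y_l$ are far from the contact. By Eq. (3), we may move $Y_l$ through all later propagators and projectors, turning it into $Y_l(t_l+t_*)$ with an error $o(1)$. Between $t_l$ and $t_l+t_*$ the evolution is generated by $H_j$ with $j=j_l$, up to $O(\Omega_0t_*)$. By the definition of $W_j^+$,

$$
e^{iH_jt_*}Y_l(t_l+t_*)e^{-iH_jt_*}=\frac1M\sum_mA(s_m-t_l)+o(1),\qquad A=\mathcal N(W_j^+\zeta).
$$

This operator acts on a vector in $\mathcal C$, and $\omega_j(A)=y_j$. The discrete version of Eq. (6) now proves Eq. (13).

Since the $Y_l$ commute, their characteristic function in the state $\Psi(t_f)$ approaches

$$
\sum_{\mathbf j}e^{i\sum_l\lambda_ly_{j_l}}\,\langle\Psi(t_f),\Psi_{\mathbf j}\rangle .
$$

By Eq. (12), with $\gamma_l=\Pi_{j_l}$ and no counting fields, $\langle\Psi(t_f),\Psi_{\mathbf j}\rangle$ approaches the probability of $\mathbf j$ for the chain $\xi$. This proves (iii) and completes the proof of the theorem. ∎

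The condition $\Delta\to\infty$ cannot be replaced by any fixed spacing. Suppose that only the position is read, with a fixed period $\Delta$. Position kicks do not affect $u_\alpha$, so Lemma 3 and the application of Lemma 2 need no restriction on their spacing. In the term $r=1$ of Eq. (10), the phase average removes exactly the blips that contain a readout. The probability of a jump in a time $\tau/\Omega_0^2$ becomes $\tau w_j^\Delta+O(\tau^2)+o(1)$, with

$$
w_j^\Delta=\int_{-\Delta}^{\Delta}\big(1-|t|/\Delta\big)F_j(t)\,dt .
$$

This has the familiar form of a decay rate under repeated measurement [21]. The difference $w_j^\Delta-w_j$ is again the Fourier transform of a nonzero, exponentially decaying function, so it vanishes only at isolated detunings. Collapses repeated on the detector's own time scale are thus generically observable.

We can now compare with Ref. [3]. The Bloch-type equations there correspond to $F_j(t)=e^{i(E_j-E_{\bar j})t-D_1|t|/2}$, where $D_1$ is the tunnelling rate through the open contact. Inserting this in Eq. (2) at zero detuning gives the relaxation time $1/[\Omega_0^2(w_1+w_2)]=D_1/8\Omega_0^2$ found there. The conclusion about the current, however, is different. However late the observation starts, the current averaged over a window $\tau/\Omega_0^2$ equals $I_1$ or $I_2$ in the limit, except with probability $O(\tau)$. An intermediate value appears only on averaging over switches or over runs. By (iii), this remains so when the first collapse occurs after all the observed jumps.

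Our result concerns the limit $\Omega_0\to0$ for a fixed detector of non-interacting electrons without bound states, and it gives no rate of convergence. It does not explain why a single outcome is experienced. It does show that, at any transparency, observing quantum jumps in this regime cannot distinguish collapse from Schrödinger evolution.

---

[1] E. Buks, R. Schuster, M. Heiblum, D. Mahalu and V. Umansky, Nature **391**, 871 (1998).

[2] S. A. Gurvitz, Phys. Rev. B **56**, 15215 (1997).

[3] S. A. Gurvitz, *Density-matrix approach to coherent transport and the measurement problem*, arXiv:quant-ph/9806050.

[4] A. N. Korotkov, Phys. Rev. B **60**, 5737 (1999); **63**, 085312 (2001).

[5] Yu. Makhlin, G. Schön and A. Shnirman, Phys. Rev. Lett. **85**, 4578 (2000).

[6] H.-S. Goan, G. J. Milburn, H. M. Wiseman and H. B. Sun, Phys. Rev. B **63**, 125326 (2001).

[7] M. Bauer, D. Bernard and A. Tilloy, arXiv:1410.7231.

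[8] T. Benoist, C. Bernardin, R. Chetrite, R. Chhaibi, J. Najnudel and C. Pellegrini, arXiv:2103.01916.

[9] E. B. Davies, Commun. Math. Phys. **39**, 91 (1974).

[10] J. Dereziński, W. De Roeck and C. Maes, J. Stat. Phys. **131**, 341 (2008).

[11] M. Könenberg, M. Merkli and H. Song, arXiv:1403.3634; M. Könenberg and M. Merkli, arXiv:1503.02972.

[12] B. Muzykantskii, N. d'Ambrumenil and B. Braunecker, Phys. Rev. Lett. **91**, 266602 (2003).

[13] I. Snyman and Yu. V. Nazarov, arXiv:cond-mat/0701017; arXiv:0801.2293.

[14] D. Segal, D. R. Reichman and A. J. Millis, arXiv:0708.4372.

[15] H. Araki and W. Wyss, Helv. Phys. Acta **37**, 136 (1964).

[16] M. Reed and B. Simon, *Methods of Modern Mathematical Physics III* (Academic Press, 1979), Sec. XI.3.

[17] W. Aschbacher, V. Jakšić, Y. Pautrat and C.-A. Pillet, J. Math. Phys. **48**, 032101 (2007).

[18] A. J. Leggett *et al.*, Rev. Mod. Phys. **59**, 1 (1987).

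[19] Th. Martin and R. Landauer, Phys. Rev. B **45**, 1742 (1992).

[20] M. Gell-Mann and J. B. Hartle, Phys. Rev. D **47**, 3345 (1993).

[21] A. G. Kofman and G. Kurizki, Nature **405**, 546 (2000).
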